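\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\dv{\operatorname{div}}
\newcommand\R{\mathbb{R}}
\numberwithin{equation}{section}

\title[A short proof of the $L^p$-limiting absorption principle]
{A short proof of the $L^p$-limiting absorption principle for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Huang, Yao and Zheng that the resolvent of $H=-\Delta+V$ on $\R^n$ ($n\ge3$) maps $L^{\frac{2(n+1)}{n+3}}$ to $L^{\frac{2(n+1)}{n-1}}$ with norm $O(\lambda^{-\frac1{n+1}})$ at all energies $\lambda>0$, provided that zero is regular. Only $V\in L^{n/2}$ is needed. The difficult point is the exclusion of positive eigenvalues and resonances, for which earlier proofs quote deep Carleman estimates. We derive it directly from the constant coefficient inequalities of Kenig, Ruiz and Sogge, which are our only input beyond textbook analysis.
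\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with $L^p$ bounds for the resolvent of $H=-\Delta+V$ on $\R^n$, $n\ge3$. The potential $V\in L^{n/2}$ is real, and $H$ is the form sum with form domain $W^{1,2}$. We fix two pairs of dual exponents,
$$
p=\frac{2n}{n+2},\quad q=\frac{2n}{n-2},\qquad p_0=\frac{2(n+1)}{n+3},\quad q_0=\frac{2(n+1)}{n-1},
$$
and write $R_0(z)=(-\Delta-z)^{-1}$. Our starting point is the work of Kenig, Ruiz and Sogge \cite[Theorems 2.1--2.3]{KRS}. With $C$ depending only on $n$, they proved that
\begin{equation}\label{KRS1}
\|u\|_{q}\le C\|(\Delta+a\cdot\nabla+b)u\|_{p},\qquad u\in W^{2,p},\ a\in\mathbb C^n,\ b\in\mathbb C,
\end{equation}
and that, for $z\in\mathbb C\setminus[0,\infty)$ and $\frac1s=\frac1{p_0}-\frac2n$,
\begin{equation}\label{KRS2}
\|R_0(z)\|_{L^{p_0}\to L^{q_0}}\le C|z|^{-\frac1{n+1}},\qquad \|R_0(z)\|_{L^{p_0}\to L^{s}}\le C.
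\end{equation}
Following Agmon's weighted $L^2$ theory \cite{A}, Goldberg and Schlag \cite{GS} extended the first bound in \eqref{KRS2} to $H$, in three dimensions and for energies away from zero. Huang, Yao and Zheng \cite[Theorem 1.2]{HYZ} treated all $n\ge3$ and all positive energies. They assume that $V\in L^{\frac n2}\cap L^{\frac n2+\sigma}$ for some $\sigma>0$, together with the following condition.

\begin{definition}\label{def}
Zero is regular for $H$ in $L^{q_0}$ if the equation $u=-(-\Delta)^{-1}Vu$ has no nonzero solution $u\in L^{q_0}$.
\end{definition}

Our purpose is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{main}
Let $n\ge3$, let $V\in L^{n/2}(\R^n)$ be real, and let zero be regular for $H$ in $L^{q_0}$. Then
\begin{equation}\label{LAP}
\sup_{\epsilon>0}\|(H-\lambda-i\epsilon)^{-1}\|_{L^{p_0}\to L^{q_0}}\le C\lambda^{-\frac1{n+1}},\qquad\lambda>0.
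\end{equation}
\end{theorem}

That the hypothesis $V\in L^{\frac n2+\sigma}$ can be dropped is already known from Mizutani \cite{Miz}, who also allows more general exponents and potentials.

The estimate \eqref{LAP} implies that $H$ has no positive eigenvalues, and this is where its difficulty lies. In \cite{HYZ} the invertibility of $I+R_0(\lambda+i0)V$ is taken from \cite{GS}. There it is reduced, through restriction estimates on nearby spheres and a weighted $L^2$ bound, to the theorem of Ionescu and Jerison \cite{IJ} on positive eigenvalues. Another reduction is provided by the weighted estimates of Ionescu and Schlag \cite{IS}. The theorem of \cite{IJ} was extended by Koch and Tataru \cite{KT}, using their parametrices for principally normal pseudodifferential operators \cite{KT0}. As far as we know, every earlier proof of \eqref{LAP} relies on \cite{IJ} or \cite{KT}.

We use none of these results. Theorem \ref{main} will be deduced from \eqref{KRS1} and \eqref{KRS2}, free estimates of the kind on which the earlier proofs also rest. A compactness argument, which needs neither kernel formulas nor boundary values of $R_0$, reduces it to the statement that a solution which is both outgoing and incoming must vanish.

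\begin{theorem}\label{unique}
Let $V\in L^{n/2}$, $u\in L^q$ and $f=-Vu$. Suppose that $\Im z_j>0$, that $z_j\to\lambda>0$, and that both $R_0(z_j)f$ and $R_0(\bar z_j)f$ converge weakly to $u$ in $L^q$. Then $u=0$.
\end{theorem}

This in turn depends on a Carleman inequality of the type proved in \cite{IJ,KT}.

\begin{theorem}\label{carleman}
For each $K\ge1$ there is a constant $C_K$ such that, for all $m\ge1$,
\begin{equation}\label{Carl}
\big\||x|^mu\big\|_q\le C_K\big\||x|^m(\Delta+1)u\big\|_p,\qquad u\in C_0^\infty(\{|x|>m/K\}).
\end{equation}
\end{theorem}

The main simplification is that \eqref{Carl} follows quickly from \eqref{KRS1}. On a ball of radius about $|x|/\sqrt m$ the weight is comparable to the exponential of a linear function, and conjugating by that exponential gives an operator with constant coefficients. We move its symbol away from zero by adding $i\epsilon$ times the sign of its imaginary part. The inverse still obeys \eqref{KRS1}, by the $L^p$ boundedness of the Hilbert transform, and it gains exactly the $L^2$ bound needed to sum over the balls.

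Section \ref{sec2} contains the proofs of Theorems \ref{main} and \ref{unique}, and Section \ref{sec3} that of Theorem \ref{carleman}. The origins of the individual arguments are recorded in Remarks \ref{rem2} and \ref{rem3}. We write $(f,g)=\int f\bar g$ and $\|\cdot\|_r=\|\cdot\|_{L^r(\R^n)}$. Constants may change at each occurrence, and subscripts mark their dependence on auxiliary parameters.

\section{Limiting absorption principle and uniqueness at positive energies}\label{sec2}

\subsection{The resolvent estimate}
We first note some consequences of the free estimates for nonreal $z$. Since $\frac1q=\frac12(\frac1{q_0}+\frac1s)$, the bounds \eqref{KRS1} and \eqref{KRS2}, H\"older's inequality and duality give
\begin{equation}\label{free}
\|R_0(z)\|_{L^p\to L^q}\le C,\qquad
\|R_0(z)\|_{L^{p_0}\to L^q}+\|R_0(z)\|_{L^p\to L^{q_0}}\le C|z|^{-\frac1{2(n+1)}}.
\end{equation}
For $g\in L^p\subset W^{-1,2}$, Plancherel's theorem shows that
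\begin{equation}\label{energy}
\Im z\,\|R_0(z)g\|_2^2=\Im(R_0(z)g,g).
\end{equation}
By \eqref{free} and duality it follows that
\begin{equation}\label{L2}
\|R_0(z)\|_{L^p\to L^2}+\|R_0(z)\|_{L^2\to L^q}\le C|\Im z|^{-1/2}.
\end{equation}
We shall also use H\"older's inequality $\|Vu\|_p\le\|V\|_{n/2}\|u\|_q$ and the standard interior estimate
\begin{equation}\label{interior}
\|u\|_{W^{2,p}(B(x,1))}\le C\big(\|\Delta u\|_{L^p(B(x,2))}+\|u\|_{L^p(B(x,2))}\big).
\end{equation}

\medskip
{\bf Proof of Theorem \ref{main}.} For $\delta>0$ we split $V=V_1+V_2$, where $V_1$ is bounded with compact support and $\|V_2\|_{n/2}\le\delta$.

\smallskip
{\bf Step 1 (Reduction to an a priori bound)}

It is enough to prove that
\begin{equation}\label{apriori}
\|u\|_q\le C\|u+R_0(z)Vu\|_q,\qquad u\in L^q,\quad \Re z>0,\ \Im z>0.
\end{equation}
Indeed, let $z=\lambda+i\epsilon$ and $g\in L^{p_0}\cap L^2$. Then $u=(H-z)^{-1}g$ lies in $W^{1,2}\subset L^q$ and satisfies $u+R_0(z)Vu=R_0(z)g$. By \eqref{apriori} and \eqref{free}, $\|u\|_q\le C|z|^{-\frac1{2(n+1)}}\|g\|_{p_0}$. Hence \eqref{KRS2} and \eqref{free} give
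$$
\|u\|_{q_0}\le\|R_0(z)g\|_{q_0}+C|z|^{-\frac1{2(n+1)}}\|Vu\|_p\le C|z|^{-\frac1{n+1}}\|g\|_{p_0},
$$
which implies \eqref{LAP}.

\smallskip
{\bf Step 2 (Compactness)}

Suppose that \eqref{apriori} fails. Then there are $z_j$ in the open first quadrant and $u_j$ with $\|u_j\|_q=1$ such that $w_j=-R_0(z_j)Vu_j$ satisfies $\|u_j-w_j\|_q\to0$. Since $V_1u_j$ is bounded in $L^{p_0}$, \eqref{free} gives
$$
\|w_j\|_q\le C_\delta|z_j|^{-\frac1{2(n+1)}}+C\delta.
$$
As $\|w_j\|_q\to1$, the sequence $z_j$ is bounded. Passing to a subsequence, we may assume that $z_j\to z$ and that $u_j$ and $w_j$ converge weakly in $L^q$ to some $u$.

The functions $\Delta w_j=Vu_j-z_jw_j$ are bounded in $L^p_{\rm loc}$. By \eqref{interior} and Rellich's theorem, $w_j\to u$ in $L^p_{\rm loc}$, and so $u_j\to u$ in $L^p_{\rm loc}$. The splitting of $V$ now gives $\limsup\|V(u_j-u)\|_p\le2\delta$ for every $\delta$. With $f=-Vu$, we conclude that $\|w_j-R_0(z_j)f\|_q\to0$. Therefore
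\begin{equation}\label{limit}
u\ne0,\qquad R_0(z_j)f\rightharpoonup u\ \text{ in }L^q,\qquad(-\Delta-z)u=f.
\end{equation}

\smallskip
{\bf Step 3 (Exclusion of the limit)}

Suppose that $z=0$. Then $u-(-\Delta)^{-1}f$ is harmonic and lies in $L^q$, so it vanishes. Thus
$$
\big(I+(-\Delta)^{-1}V_2\big)u=-(-\Delta)^{-1}V_1u.
$$
Since $q>q_0>\frac n{n-2}$, the Hardy--Littlewood--Sobolev inequality shows that the right side belongs to $L^q\cap L^{q_0}$, and that $(-\Delta)^{-1}V_2$ has norm at most $C\delta$ on both spaces. For small $\delta$, the Neumann series gives $u\in L^{q_0}$. Hence $u=0$, because zero is regular.

Suppose that $z\ne0$. Since $V$ is real, \eqref{energy} and \eqref{limit} give
$$
\Im z_j\,\|R_0(z_j)f\|_2^2\longrightarrow\Im(u,-Vu)=0.
$$
If $\Im z>0$, this says that $R_0(z_j)f\to0$ in $L^2$, so $u=0$. Otherwise $z>0$, and by the resolvent identity and \eqref{L2},
\begin{align*}
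\|R_0(z_j)f-R_0(\bar z_j)f\|_q&=2\Im z_j\,\|R_0(\bar z_j)R_0(z_j)f\|_q\\
&\le C(\Im z_j)^{1/2}\|R_0(z_j)f\|_2\longrightarrow0.
\end{align*}
Then $u=0$ by Theorem \ref{unique}. In every case we have contradicted \eqref{limit}. \hfill$\Box$

\subsection{Uniqueness at positive energies}
We now deduce Theorem \ref{unique} from Theorem \ref{carleman}.

\medskip
{\bf Proof of Theorem \ref{unique}.} By scaling we may take $\lambda=1$, so that $(\Delta+1)u=Vu$. Put $A(R)=\|u\|_{L^q(|x|>R)}$. Constants in this proof may depend on $u$ and $V$. By \eqref{interior},
\begin{equation}\label{deriv}
\|u\|_{W^{2,p}(B(x,1))}\le CA(|x|-2),\qquad|x|>2,
\end{equation}
so any decay of $A$ passes to the first two derivatives of $u$.

\smallskip
{\bf Step 1 (Decay faster than every power)}

Fix a unit vector $\omega$, and let $\Gamma_\theta$ be the closed cone of vectors making an angle at most $\theta$ with $\omega$. Choose $\psi_\pm\in C_0^\infty(\R^n)$, with support disjoint from $\pm\Gamma_{\pi/3}$, such that $\psi_0=1-\psi_+-\psi_-$ vanishes near the unit sphere. Define
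$$
T_j=(\psi_0+\psi_+)(D)R_0(z_j)+\psi_-(D)R_0(\bar z_j).
$$
The multipliers $\psi_0(D)$ and $\psi_\pm(D)$ are bounded on $L^q$. Hence $\|T_j\|_{L^p\to L^q}\le C$ and, by hypothesis, $T_jf\rightharpoonup u$.

We claim that the convolution kernel $k_j$ of $T_j$ satisfies, for every $N$ and uniformly for large $j$,
\begin{equation}\label{kernel}
|k_j(x)|\le C_N|x|^{-N},\qquad x\in\Gamma_{\pi/4},\ |x|\ge1.
\end{equation}
For the term with $\psi_0$ this holds because each derivative of $\psi_0(\xi)/(|\xi|^2-z_j)$ of order at least $n$ is bounded in $L^1$. For the other two terms, use the formula $(|\xi|^2-z_j)^{-1}=i\int_0^\infty e^{itz_j-it|\xi|^2}dt$ and its complex conjugate. These bound their kernels by
$$
\int_0^\infty\Big|\int e^{i(x\cdot\xi\mp t|\xi|^2)}\psi_\pm(\xi)\,d\xi\Big|\,dt.
$$
On the support of $\psi_\pm$ we have $|\xi|\ge c>0$, and the angle between $x$ and $\pm\xi$ is at least $\pi/12$. So the gradient of the phase satisfies $|x\mp2t\xi|\ge c(|x|+t)$. Integration by parts bounds the inner integral by $C_N(|x|+t)^{-N-1}$, and \eqref{kernel} follows.

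Let $R\ge1$ and $\Sigma=\Gamma_{\pi/12}\cap\{|x|>2R\}$. If $x\in\Sigma$ and $|y|\le R$, then $x-y\in\Gamma_{\pi/4}$ and $|x-y|\ge|x|/2$. We apply \eqref{kernel} to the part of $f$ in $\{|y|\le R\}$, whose $L^1$ norm is at most $CR^{n/q}$, and the $L^p\to L^q$ bound to the rest. For every $N$ this gives
$$
\|u\|_{L^q(\Sigma)}\le\liminf_{j\to\infty}\|T_jf\|_{L^q(\Sigma)}\le C\|f\|_{L^p(|y|>R)}+C_NR^{-N}.
$$
Finitely many cones $\Gamma_{\pi/12}$ cover $\R^n$, so
$$
A(2R)\le C\|V\|_{L^{n/2}(|x|>R)}\,A(R)+C_NR^{-N}.
$$
For large $R$ the coefficient of $A(R)$ is at most $2^{-N-1}$, and then $(2R)^NA(2R)\le\frac12R^NA(R)+C_N$. Thus $A(R)=O(R^{-N})$ for every $N$.

\smallskip
{\bf Step 2 (Decay faster than every exponential)}

Let $\chi$ be smooth, with $\chi=0$ for $|x|\le\frac32$ and $\chi=1$ for $|x|\ge2$. For $R\ge1$ put $u_R=\chi(x/R)u$. Then $(\Delta+1)u_R=Vu_R+h_R$, where $h_R$ is supported in $\{|x|\le2R\}$ and $\|h_R\|_p\le C\|u\|_{W^{1,p}}$.

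Fix $K\ge1$ and take $m=KR$. By Step 1 and \eqref{deriv}, $u$ and its first two derivatives belong to $L^p$ with any polynomial weight. So \eqref{Carl} extends to $u_R$ by truncation and mollification, and
$$
\big\||x|^mu_R\big\|_q\le C_K\|V\|_{L^{n/2}(|x|>R)}\big\||x|^mu_R\big\|_q+C_K(2R)^m.
$$
The left side is finite and is at least $(4R)^mA(4R)$. For large $R$ we absorb the first term on the right and obtain $A(4R)\le C_K2^{-KR}$. Since $K$ is arbitrary, \eqref{deriv} shows that $e^{tx_1}u\in W^{2,p}$ for every $t>0$.

\smallskip
{\bf Step 3 (Vanishing)}

Applying \eqref{KRS1} to $e^{tx_1}u$, we get $\|e^{tx_1}u\|_q\le C_0\|e^{tx_1}Vu\|_p$ with $C_0$ independent of $t$. Suppose that $-\infty<a<b\le\infty$, that $u=0$ for $x_1>b$, and that $C_0\|V\|_{L^{n/2}(a<x_1<b)}\le\frac12$. Absorbing the contribution of this slab gives
$$
\|e^{t(x_1-a)}u\|_q\le2C_0\|Vu\|_{L^p(x_1<a)}.
$$
Letting $t\to\infty$, we find that $u=0$ for $x_1>a$. This applies first with $b=\infty$ and $a$ large. It then applies repeatedly with slabs of one fixed width, because $a\mapsto\int_{x_1>a}|V|^{n/2}$ is uniformly continuous. Hence $u=0$. \hfill$\Box$

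\begin{remark}\label{rem2}
Proving limiting absorption by contradiction and compactness goes back to Eidus \cite{Ei}, and the use of the reality of $V$ is as in \cite{A,GS}. Improving the decay of an eigenfunction in stages is also classical; see the introduction of \cite{KT}. In the last proof, the conclusion of Step 1 is known from \cite{IS}. We obtained it instead from the separation of incoming and outgoing waves familiar from Enss \cite{En}. Step 3 is the half-space argument of \cite{KRS}.
\end{remark}

\section{The Carleman estimate for power weights}\label{sec3}

\subsection{Two estimates with an $L^2$ error}
Fix $K\ge1$. We begin with linear weights. For $\tau\in\R^n$ let
$$
P_\tau=e^{\tau\cdot x}(\Delta+1)e^{-\tau\cdot x}=\Delta-2\tau\cdot\nabla+|\tau|^2+1.
$$

\begin{lemma}\label{linear}
Let $0<|\tau|\le K$ and $0<\epsilon\le4K$. If $v\in L^2$ and $P_\tau v=F+G$ with $F\in L^p$ and $G\in W^{-1,2}$, then
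$$
\|v\|_q\le C_K\big(\|F\|_p+\epsilon^{-1/2}\|G\|_{W^{-1,2}}+\epsilon^{1/2}\|v\|_2\big).
$$
\end{lemma}

\begin{proof}
The symbol of $P_\tau$ is $\alpha+i\beta$, where $\alpha=1+|\tau|^2-|\xi|^2$ and $\beta=-2\tau\cdot\xi$. Let $J$ and $Q$ be the Fourier multipliers with symbols $\sgn\beta$ and $(\alpha+i\beta+i\epsilon\sgn\beta)^{-1}$. Then $v=Q(F+G+i\epsilon Jv)$, so it suffices to show that
\begin{equation}\label{Q}
\|Q\|_{W^{-1,2}\to L^q}\le C_K\epsilon^{-1/2},\qquad\|Q\|_{L^p\to L^q}\le C.
\end{equation}

Put $z=1+|\tau|^2+i\epsilon$. Almost everywhere,
$$
|\alpha+i\beta+i\epsilon\sgn\beta|\ge|\alpha+i\epsilon|=\big||\xi|^2-z\big|.
$$
Thus $Q$ is a contraction of $W^{-1,2}$ followed by $R_0(z)$. We have $R_0(z)=\big(I+(1+z)R_0(z)\big)R_0(-1)$, and $R_0(-1)$ maps $W^{-1,2}$ to $W^{1,2}\subset L^2\cap L^q$. So the first bound in \eqref{Q} follows from \eqref{L2}.

For the second bound we may assume that $\hat F\in C_0^\infty(\{\beta\ne0\})$, since such $F$ are dense in $L^p$. Put $F_\pm=\frac12(I\pm J)F$. Up to a constant factor, $J$ is the Hilbert transform in the direction of $\tau$, so $\|F_\pm\|_p\le C\|F\|_p$. The functions $QF_\pm$ are Schwartz and satisfy $(P_\tau\pm i\epsilon)QF_\pm=F_\pm$. Hence $\|QF_\pm\|_q\le C\|F\|_p$ by \eqref{KRS1}.
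\end{proof}

Now let $m\ge1$, and set
$$
\Omega=\{|x|>m/K\},\qquad\rho(x)=\frac{|x|}{4\sqrt m}.
$$

\begin{lemma}\label{power}
Let $\mu=m$ or $\mu=-m$. If $(\Delta+1)u=f+g$ in the sense of distributions on $\R^n\setminus\{0\}$, then
\begin{equation}\label{local}
\big\||x|^\mu u\big\|_{L^q(\Omega)}\le C_K\Big(\big\||x|^\mu f\big\|_p+\big\|\rho^{\frac12}|x|^\mu g\big\|_2+\big\|\rho^{-\frac12}|x|^\mu u\big\|_2\Big)
\end{equation}
whenever the right side is finite.
\end{lemma}

\begin{proof}
For $y\in\Omega$ put
$$
B_y=B(y,\rho(y)),\qquad\epsilon=\frac1{\rho(y)},\qquad\tau=\frac{\mu y}{|y|^2},\qquad E(x)=|y|^\mu e^{\tau\cdot(x-y)}.
$$
Then $0<|\tau|\le K$ and $\epsilon\le4K$. On the doubled ball $2B_y$ we have $\frac12|y|\le|x|\le\frac32|y|$, so the Hessian of $\mu\log|x|$ has norm at most $4m/|y|^2$. By Taylor's formula,
$$
e^{-1/2}E(x)\le|x|^\mu\le e^{1/2}E(x),\qquad x\in2B_y.
$$

Choose $\eta\in C_0^\infty(2B_y)$ with $\eta=1$ on $B_y$ and $|\partial^\gamma\eta|\le C\epsilon^{|\gamma|}$ for $|\gamma|\le2$. Then
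$$
P_\tau(E\eta u)=E\eta f+E\eta g+\big[2\dv(Eu\nabla\eta)-Eu\,(2\tau\cdot\nabla\eta+\Delta\eta)\big].
$$
The bracket has $W^{-1,2}$ norm at most $C_K\epsilon\|Eu\|_{L^2(2B_y)}$. Lemma \ref{linear}, with $F=E\eta f$, therefore gives \eqref{local} with the left norm taken over $B_y$ and the right norms over $2B_y$.

Take a maximal disjoint family of the balls $\frac13B_y$, $y\in\Omega$. Since $|\nabla\rho|\le\frac14$, the corresponding balls $B_y$ cover $\Omega$. The doubles containing a given point have comparable radii, so by comparing volumes their number is bounded in terms of $n$. As $p<2<q$, taking the $\ell^q$ norm of the local inequalities proves \eqref{local}.
\end{proof}

\subsection{Proof of Theorem \ref{carleman}}
Let $u\in C_0^\infty(\Omega)$, and put $f=(\Delta+1)u$ and $M=\|\rho^{-1/2}|x|^mu\|_2$. By Lemma \ref{power} with $\mu=m$, we need only show that
\begin{equation}\label{goal}
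M\le C_K\big\||x|^mf\big\|_p.
\end{equation}

\smallskip
{\bf Step 1 (The classical $L^2$ inequality)}

Let $\varphi\in C_0^\infty(\R^n\setminus\{0\})$ and $a=m-\frac12$. Write $x=e^t\theta$ with $\theta\in S^{n-1}$, and set $v=|x|^{a+\frac{n-2}2}\varphi$. Then
$$
|x|^{a+\frac{n+2}2}(\Delta+1)\varphi=Lv-2a\,\partial_tv,\qquad L=\partial_t^2+\Delta_{S^{n-1}}+a^2-\frac{(n-2)^2}4+e^{2t}.
$$
In $L^2(dt\,d\theta)$, only the term $e^{2t}$ contributes to $\Re(Lv,\partial_tv)$. Hence
$$
\|Lv-2a\,\partial_tv\|^2\ge-4a\Re(Lv,\partial_tv)=4a\|e^tv\|^2.
$$
In the original variables this reads $\||x|^{a+1}(\Delta+1)\varphi\|_2^2\ge4a\||x|^a\varphi\|_2^2$. Since $a\ge m/2$, we obtain
\begin{equation}\label{Horm}
\big\|\rho^{-\frac12}|x|^m\varphi\big\|_2\le3\big\|\rho^{\frac12}|x|^m(\Delta+1)\varphi\big\|_2.
\end{equation}

\smallskip
{\bf Step 2 (Duality)}

Put $g=\rho^{-1}|x|^{2m}u$, so that $(u,g)=M^2$ and $\|\rho^{1/2}|x|^{-m}g\|_2=M$. By \eqref{Horm},
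$$
|(\varphi,g)|\le3M\big\|\rho^{\frac12}|x|^m(\Delta+1)\varphi\big\|_2,\qquad\varphi\in C_0^\infty(\R^n\setminus\{0\}).
$$
The Hahn--Banach theorem provides a function $w$ with $\|\rho^{-1/2}|x|^{-m}w\|_2\le3M$ such that $((\Delta+1)\varphi,w)=(\varphi,g)$ for all these $\varphi$. That is, $(\Delta+1)w=g$ on $\R^n\setminus\{0\}$. Lemma \ref{power}, now with $\mu=-m$, gives $\||x|^{-m}w\|_{L^q(\Omega)}\le C_KM$. Since $f$ is supported in $\Omega$,
$$
M^2=(u,g)=(f,w)\le C_KM\big\||x|^mf\big\|_p.
$$
This proves \eqref{goal}, and completes the proofs of Theorems \ref{carleman}, \ref{unique} and \ref{main}. \hfill$\Box$

\begin{remark}\label{rem3}
The inequality of Step 1 is \cite[Proposition 14.7.1]{Ho}; see also Vakulenko \cite{Va}. The closest precedent for this section is the work of Koch and Tataru \cite{KT}. The idea of patching local $L^p$ bounds at the scale $\rho$ by means of a global $L^2$ Carleman estimate comes from there, and Lemma \ref{power} has the form of their local estimate. They prove it with the parametrix of \cite{KT0}, which also covers variable coefficients and $V\in L^{(n+1)/2}$. For $V\in L^{n/2}$, the multiplier $Q$ of Lemma \ref{linear} replaces that construction. Mitsis \cite{Mit} combined \eqref{KRS1} with linear approximation of the weight in the convex case $e^{|x|^\beta}$, $\beta>1$, where no cutoffs or $L^2$ errors arise.
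\end{remark}

\end{document}
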